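\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\MY}{\operatorname{MY}}
\newcommand{\hMY}{\widehat{\operatorname{MY}}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mV}{\mathcal{V}}

\title[A short proof of the Miyaoka--Yau inequality]
{A short proof of the Miyaoka--Yau inequality for varieties with big canonical or anticanonical divisors}
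\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iwai, Jinnouchi and Zhang proved that a projective klt variety $X$ of dimension $n$ with $K_X$ big satisfies
\[
\left(2(n+1)\widehat{c}_2(X)-n\widehat{c}_1(X)^2\right)\cdot\langle c_1(K_X)^{n-2}\rangle\ge0,
\]
together with an analogue for K-semistable varieties with $-K_X$ big. We give a short proof of both results, and drop projectivity from the first. The Hodge index theorem on one surface shows that the left-hand side is at least the corresponding number for the (anti)canonical model. We also show that the variants of their theorems in which the hypotheses are placed on a resolution are false as stated.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{History and main results}
Yau \cite{Yau77} showed that a projective manifold $X$ of dimension $n$ with $K_X$ ample satisfies
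\[
\left(2(n+1)c_2(X)-nc_1(X)^2\right)\cdot K_X^{n-2}\ge0,
\]
and Miyaoka \cite{Miy77} obtained this for all surfaces of general type. With orbifold Chern classes, the inequality extends to klt varieties with $K_X$ nef and big \cite{GKPT19,GT22}, and it has a counterpart for K-semistable klt Fano varieties \cite{GKP22,DGP24}.

Iwai, Jinnouchi and Zhang \cite{IJZ25} discovered that nefness can be dropped if $K_X^{n-2}$ is replaced by the non-pluripolar product of \cite{BEGZ10}. We give a short proof of their results in the following form.

\begin{thm}[{cf.~\cite[Theorem 1.1]{IJZ25}}]\label{thm-can}
Let $X$ be a compact klt analytic variety of dimension $n$, not necessarily projective. If $K_X$ is big, then
\[
\left(2(n+1)\widehat{c}_2(X)-n\widehat{c}_1(X)^2\right)\cdot\langle c_1(K_X)^{n-2}\rangle\ge0.
\]
\end{thm}

\begin{thm}[{cf.~\cite[Theorem 1.2]{IJZ25}}]\label{thm-anti}
Let $X$ be a projective klt variety of dimension $n$. If $-K_X$ is big and $X$ is K-semistable, that is, $\delta(X)\ge1$, then
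\[
\left(2(n+1)\widehat{c}_2(X)-n\widehat{c}_1(X)^2\right)\cdot\langle c_1(-K_X)^{n-2}\rangle\ge0.
\]
\end{thm}

In \cite{IJZ25}, each theorem is stated under two alternative hypotheses. Hypothesis (1) is the projective klt case, which is covered above. Hypothesis (2) imposes bigness, and K-semistability in the anticanonical case, on a resolution of $X$. Theorem~\ref{thm-can} covers the canonical version of (2) whenever $X$ is klt. We do not prove (2) in general, because both versions of it are false.

\begin{prop}\label{prop-counter}
\leavevmode
\begin{enumerate}[label=$(\alph*)$]
\item There is a normal projective variety $X$ that violates the inequality of Theorem~\ref{thm-can}, although $X$ has rational singularities and quotient singularities in codimension two, $K_X$ is $\Q$-Cartier and ample, and the resolutions of $X$ are of general type.
\item The threefold $\PP(1,1,1,2)$ violates the inequality of Theorem~\ref{thm-anti}, although it is resolved by a K-semistable Fano manifold.
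\end{enumerate}
\end{prop}

Remark~\ref{rem-two} gives an additional condition under which (2) is valid.

\subsection{Strategy of the proof}
Write $\hMY(X):=2(n+1)\widehat{c}_2(X)-n\widehat{c}_1(X)^2$. Both theorems come from the following comparison, which involves no stability condition. Ample models are recalled in Definition~\ref{defn-model}.

\begin{thm}\label{thm-compare}
Let $X$ be a compact normal analytic variety of dimension $n$ with quotient singularities in codimension two. If a $\Q$-Cartier divisor $L$ on $X$ has an ample model $(Y,A)$ with $Y$ klt, then
\[
\hMY(X)\cdot\langle c_1(L)^{n-2}\rangle\ \ge\ \hMY(Y)\cdot A^{n-2}.
\]
\end{thm}

On a common resolution, $\langle c_1(L)^{n-2}\rangle$ is the pullback of $A^{n-2}$. After passing to a cover, the two sides are therefore Chern numbers of two vector bundles on one smooth surface. These bundles agree away from contracted curves. Filtering both by the same flag, we find that the difference of the Chern numbers is $-\sum(D_i-D_j)^2$ for some contracted divisors $D_i$, and this is non-negative.

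Theorem~\ref{thm-compare} reduces Theorems~\ref{thm-can} and~\ref{thm-anti} to the known case where $\pm K_X$ is ample. We also derive that case, on the same surface, from the inequalities of Simpson and Bogomolov. Apart from classical results, we thus use only the existence of the (anti)canonical model \cite{BCHM10,Xu23} and the semistability theorems of \cite{Gue16,DGP24} on that model.

The proof in \cite{IJZ25} starts from the same four results, and then develops a Bogomolov--Gieseker inequality for Higgs sheaves and arbitrary big classes. We neither use nor reprove that inequality. Consequently we need no slope theory for big classes, differentiability of the volume, Demailly approximation, extension theorem for reflexive forms, or Hermitian--Einstein theory on orbifolds.

Several of our steps have precedents. The identification of the non-pluripolar product is known, see \cite[Section 2]{Jin25b}. The (anti)canonical model is used in \cite{Jin25a,IJZ25} to obtain semistability, and in \cite{Jin25b,ZZZ26} to describe the equality case; the last two papers quote the inequality itself from \cite{IJZ25}. In the nef case, Chern numbers are compared with those of the model by Hisamoto--Iwai \cite{HI26} and M\"uller \cite{Mul26}. Our surface estimate, Lemma~\ref{lem-surface}, is an elementary local Bogomolov inequality. Local contributions of this kind to Chern numbers were studied by Wahl \cite{Wah93}, Langer \cite{Lan00} and Buchdahl \cite{Buc00}.

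Sections~\ref{sec-pre} and~\ref{sec-npp} recall the definitions and compute the non-pluripolar product. Theorem~\ref{thm-compare} is proved in Section~\ref{sec-compare}. Section~\ref{sec-MY} deduces the main theorems and ends with the counterexamples, on which the proofs do not depend.

\section{Preliminary results}\label{sec-pre}

\subsection{Notation and conventions}
We work over $\mathbb{C}$ and assume $n\ge2$. A Zariski open set is \emph{big} if its complement has codimension at least two. A \emph{resolution} is any bimeromorphic morphism from a compact manifold. Orbifolds are effective.

For a vector bundle or orbi-bundle $\mV$ of rank $n$ with Chern roots $x_1,\dots,x_n$, we put $x_0:=0$ and
\begin{equation}\label{eq-roots}
\MY(\mV):=2(n+1)c_2(\mV)-nc_1(\mV)^2=-\sum_{0\le i<j\le n}(x_i-x_j)^2 .
\end{equation}
This is the Bogomolov discriminant of any extension of $\mO$ by $\mV$.

\subsection{Chern numbers of projective klt varieties}\label{subsec-Qchern}
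We follow \cite[Section 2]{Mum83} and \cite[Section 3]{GKPT19}. A projective klt variety $Y$ has an open subset $Y^\circ$, with complement of codimension at least three, that is covered by finitely many smooth quasi-\'etale charts $U_\alpha\to Y^\circ$. Let $\gamma\colon\widehat Y\to Y$ be the normalization of $Y$ in a finite Galois extension containing the function fields of all the $U_\alpha$.

Over $Y^\circ$, the map $\gamma$ factors locally through the charts. There the sheaf $\mE:=(\gamma^*\Omega^1_Y)^{\vee\vee}$ is locally the pullback of $\Omega^1_{U_\alpha}$, so it is locally free. Let $A$ be an ample $\Q$-divisor with $mA$ very ample, and let $S\subset Y^\circ$ be the intersection of $n-2$ general members of $|mA|$. With $\widehat S:=\gamma^{-1}(S)$, one has by definition
\begin{equation}\label{eq-def-Y}
\hMY(Y)\cdot A^{n-2}=\frac{\MY(\mE|_{\widehat S})}{m^{n-2}\deg\gamma}.
\end{equation}

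\subsection{Ample models}

\begin{defn}\label{defn-model}
Let $L$ be a $\Q$-Cartier divisor on a compact normal analytic variety $X$, and let $A$ be an ample $\Q$-divisor on a normal projective variety $Y$. We call $(Y,A)$ an \emph{ample model} of $L$ if there are resolutions $p\colon W\to X$ and $r\colon W\to Y$, with $W$ projective, such that every $p$-exceptional divisor is $r$-exceptional and
\[
p^*L\sim_\Q r^*A+E,\qquad E\ge0\ \text{ and $r$-exceptional}.
\]
\end{defn}

These conditions persist when $W$ is blown up.

\begin{lem}\label{lem-model}
If $X$ is a compact klt analytic variety with $K_X$ big, then $K_X$ has an ample model $(Y,K_Y)$ with $Y$ klt.
\end{lem}

\begin{proof}
By \cite[Theorem 1.2]{BCHM10}, a projective klt pair with big log canonical divisor has a log canonical model, which is again klt. This proves the lemma when $X$ is projective.

In general $X$ is Moishezon, so it has a log resolution $\pi\colon\widetilde X\to X$ with $\widetilde X$ projective. Put $\Delta:=(1-\varepsilon)\Exc(\pi)$ for a small rational $\varepsilon>0$. Then $K_{\widetilde X}+\Delta=\pi^*K_X+F$, where $F\ge0$ has support $\Exc(\pi)$. Let $(Y,\Delta_Y)$ be the log canonical model of $(\widetilde X,\Delta)$. On a common resolution $\mu\colon W\to\widetilde X$, $r\colon W\to Y$, with $p:=\pi\circ\mu$, we have
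\[
p^*K_X+\mu^*F=r^*(K_Y+\Delta_Y)+E',\qquad E'\ge0\ \text{ and $r$-exceptional}.
\]
As $\mu^*F$ is $p$-exceptional, every effective $\Q$-divisor in this $\Q$-linear equivalence class contains $\mu^*F$. As $r^*(K_Y+\Delta_Y)$ is semiample, it follows that $E:=E'-\mu^*F\ge0$. Hence all components of $\Exc(\pi)$ are contracted on $Y$, and $\Delta_Y=0$.
\end{proof}

\section{Non-pluripolar products and ample models}\label{sec-npp}

\subsection{Definition of the intersection number}
For a big class $\alpha$ on a compact K\"ahler manifold, $\langle\alpha^k\rangle$ is the class of the $k$-th non-pluripolar power of a positive current in $\alpha$ with minimal singularities \cite[Definition 1.17]{BEGZ10}. If the current is smooth outside a divisor, this power is the ordinary one on the complement of the divisor, extended by zero.

Let $X$ and $L$ be as in Theorem~\ref{thm-compare}. The definition in \cite[Subsection 4.2]{IJZ25} uses a bimeromorphic morphism $q\colon Z\to X$ from the underlying space of a compact orbifold, and an orbi-bundle $\mH$ on $Z$ obtained from $\Omega_X^{[1]}$. We need only the following property of these data.
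\begin{itemize}
\item[$(*)$] Over some big open set $X_0\subset X_\reg$, the map $q$ is an isomorphism, the orbifold structure is trivial, and $\mH\cong\Omega^1_{X_0}$.
\end{itemize}
For any resolution $g\colon W\to Z$ with $W$ projective, and $p:=q\circ g$, the definition reads
\begin{equation}\label{eq-def-X}
\hMY(X)\cdot\langle c_1(L)^{n-2}\rangle:=g^*\MY(\mH)\cdot\langle c_1(p^*L)^{n-2}\rangle .
\end{equation}
Our proofs apply to every pair $(q,\mH)$ satisfying $(*)$, so we do not need to know that \eqref{eq-def-X} is independent of the choices made in \cite{IJZ25}.

\subsection{Computation of the product}

\begin{lem}\label{lem-npp}
In Definition~\ref{defn-model}, $\langle c_1(p^*L)^k\rangle=c_1(r^*A)^k$ for all $k$.
\end{lem}

\begin{proof}
Let $\omega\in c_1(A)$ be a multiple of a Fubini--Study form. Write an arbitrary positive current in $c_1(p^*L)$ as $r^*\omega+[E]+dd^c\varphi$. Away from $\Exc(r)$, we may view $\varphi$ as an $\omega$-psh function on a big open subset of $Y$. On a normal space, psh functions extend across analytic sets of codimension at least two \cite{GR56}, so $\varphi$ is bounded above. Thus $r^*\omega+[E]$ has minimal singularities. Its $k$-th non-pluripolar power is $r^*\omega^k$.
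\end{proof}

\section{Orbifolds and the comparison of Chern numbers}\label{sec-compare}

\subsection{Vector bundles on a surface}

\begin{lem}\label{lem-surface}
Let $h\colon T\to S$ be a surjective morphism of projective surfaces with $T$ smooth, and let $F\subset S$ be a finite set. Let $\mE$ and $\mV$ be vector bundles of rank $n$ on $S$ and $T$, respectively. If $\mV$ and $h^*\mE$ are holomorphically isomorphic outside $h^{-1}(F)$, then
\[
\MY(\mV)\ge\MY(h^*\mE).
\]
\end{lem}

\begin{proof}
By Stein factorization we may assume that $S$ is normal and $h$ is birational. The given isomorphism then extends to $(h_*\mV)^{\vee\vee}\cong\mE$, so it is algebraic by GAGA.

Trivialize $\mE$ on a Zariski neighbourhood $U$ of $F$. This determines a full flag in the common generic fibre of $h^*\mE$ and $\mV$, hence a rational section of each of the two flag bundles. Blowing up $T$ does not change the Chern numbers, so we may assume that both sections are morphisms. Then $h^*\mE$ and $\mV$ are filtered by subbundles, with line bundles $M_1,\dots,M_n$ and $M_1',\dots,M_n'$ as successive quotients.

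The filtrations agree outside $h^{-1}(F)$, so $M_i'=M_i(D_i)$ for divisors $D_i$ supported in $h^{-1}(F)$. Each $M_i$ is trivial on $h^{-1}(U)$, so $M_i\cdot D_j=0$ for all $i,j$. With $D_0:=0$, formula \eqref{eq-roots} gives
\[
\MY(\mV)-\MY(h^*\mE)=-\sum_{0\le i<j\le n}(D_i-D_j)^2 .
\]
The $D_i$ are orthogonal to the pullback of an ample class on $S$. By the Hodge index theorem, the right-hand side is non-negative.
\end{proof}

\subsection{Pullback of an orbi-bundle}
Kawamata's covering trick turns $\mH$ into an ordinary bundle, in the usual way.

\begin{lem}\label{lem-cover}
Let $\mH$ be an orbi-bundle on a compact orbifold with underlying space $Z$, and let $g\colon W\to Z$ be a surjective morphism from a projective manifold. After replacing $W$ by a smooth projective generically finite cover, there is a vector bundle $\mV$ on $W$ such that $c_k(\mV)=g^*c_k^\orb(\mH)$ for all $k$, and $\mV=g^*\mH$ over the locus where the orbifold structure is trivial.
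\end{lem}

\begin{proof}
Cover $Z$ by finitely many charts $U_i/G_i$, and let $N$ be a common multiple of the $|G_i|$. After blowing up, a simple normal crossing divisor $R\subset W$ contains the preimage of the locus of non-trivial stabilizers. By \cite[Proposition 4.1.12]{Laz04}, there is a finite cover $W'\to W$, with $W'$ smooth, on which $R$ pulls back to $NR'$ for an integral divisor $R'$.

Near a point of $W$, the map $U_i\to U_i/G_i$ pulls back to an unramified $G_i$-cover of the complement of $R$. The local fundamental group of this complement is some $\mathbb Z^l$, and that of $W'\setminus R'$ maps into $N\mathbb Z^l$. So the cover becomes trivial on $W'$, and $W'\to Z$ lifts locally to the charts away from $R'$. The lifts extend across $R'$ by Riemann's extension theorem.

Two lifts to $U_i$ differ by a unique element of $G_i$. The local pullbacks of $\mH$ therefore glue to a bundle $\mV$ on $W'$. A Hermitian metric on $\mH$ pulls back to one on $\mV$, together with its Chern forms.
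\end{proof}

\subsection{Proof of Theorem~\ref{thm-compare}}

\begin{proof}
Choose $W$ in Definition~\ref{defn-model} so that $p$ factors through $Z$. Resolve the main component of $W\times_Y\widehat Y$ and apply Lemma~\ref{lem-cover}. This gives a projective manifold $W'$, generically finite of some degree $d$ over $W$, a morphism $\rho\colon W'\to\widehat Y$ over $Y$, and a pullback $\mV$ of $\mH$ to $W'$.

Every divisor contained in $\Exc(p)\cup\Exc(r)\cup p^{-1}(X\setminus X_0)$ is $r$-exceptional. Removing the image of this set from $Y$ leaves a big open set $Y_0$, which $p\circ r^{-1}$ identifies with an open subset of $X_0$. By $(*)$, both $\mV$ and $\rho^*\mE$ restrict over $Y_0$ to the pullback of $\Omega^1_{Y_0}$.

Take $S\subset Y$ general as in Subsection~\ref{subsec-Qchern}, so that $S\setminus Y_0$ is finite. By Bertini's theorem, its preimage $T\subset W'$ is a smooth irreducible surface, whose class is the pullback of $(mA)^{n-2}$. The map $h:=\rho|_T\colon T\to\widehat S$ has degree $d/\deg\gamma$. Applying Lemma~\ref{lem-surface} with $F=\gamma^{-1}(S\setminus Y_0)$, we obtain
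\begin{align*}
d\,m^{n-2}\,\hMY(X)\cdot\langle c_1(L)^{n-2}\rangle
&=\MY(\mV|_T)&&\text{by \eqref{eq-def-X} and Lemma~\ref{lem-npp}}\\
&\ge\MY(h^*\mE)&&\text{by Lemma~\ref{lem-surface}}\\
&=d\,m^{n-2}\,\hMY(Y)\cdot A^{n-2}&&\text{by \eqref{eq-def-Y}.}\qedhere
\end{align*}
\end{proof}

\section{Miyaoka--Yau inequality}\label{sec-MY}

\subsection{The ample case}
The next proposition is known \cite{GKPT19,GKP22,DGP24}. We include a proof to show that little is needed beyond semistability. It uses Simpson's Higgs bundle in the canonical case and Tian's extension in the anticanonical case, as those papers do.

\begin{prop}\label{prop-ample}
Let $Y$ be a projective klt variety. Suppose that $A:=K_Y$ is ample, or that $A:=-K_Y$ is ample and $Y$ is K-semistable. Then $\hMY(Y)\cdot A^{n-2}\ge0$.
\end{prop}

\begin{proof}
We use the notation of Subsection~\ref{subsec-Qchern}, with $m$ large and divisible. Let $T\to\widehat S$ be a resolution and $f\colon T\to S$ the induced map. Let $\mF$ be the pullback of $\mE$ to $T$, and put $\alpha:=f^*A$, a nef and big class. By \eqref{eq-def-Y}, we must show that $\MY(\mF)\ge0$.

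Let $C\subset S$ be cut out by one more general member of $|mA|$, and put $C':=f^{-1}(C)$. A given $A$-semistable reflexive sheaf on $Y$ restricts to a semistable bundle on $C$ by Flenner's theorem \cite[Theorem 7.1.1]{HL10}. It stays semistable on the finite cover $C'$ \cite[Lemma 3.2.2]{HL10}. Hence any bundle on $T$ that agrees with its pullback outside finitely many fibres of $f$ is $\alpha$-semistable.

\smallskip
\noindent\emph{Case 1: $A=K_Y$.}
The sheaf $\Omega_Y^{[1]}$ is $A$-semistable by \cite[Theorem A]{Gue16}. So $\mF$ is $\alpha$-semistable, of degree $\alpha^2>0$. The differentials of the local lifts of $f$ to the charts $U_\alpha$ glue to a map $\eta\colon\mF\to\Omega^1_T$. Give $\mF\oplus\mO_T$ the Higgs field $\theta(a,b):=(0,\eta(a))$, and let $\mG$ be a saturated $\theta$-invariant subsheaf of rank $k$, where $1\le k\le n$.

If $\theta(\mG)\ne0$, then $\mG$ contains the summand $\mO_T$, and $\mG/\mO_T$ is a subsheaf of $\mF$ of rank $k-1$. If $\theta(\mG)=0$, then for general $C$ the restriction $\mG|_{C'}$ lies in
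\[
f^*N_{S/Y}^\vee|_{C'}\oplus\mO_{C'}=\mO_{C'}(-m\alpha)^{\oplus(n-2)}\oplus\mO_{C'},
\]
so $c_1(\mG)\cdot\alpha\le0$. In both cases
\[
\mu_\alpha(\mG)\le\frac{k-1}{kn}\,\alpha^2\le\frac{n-1}{n^2}\,\alpha^2<\frac{\alpha^2}{n+1}=\mu_\alpha(\mF\oplus\mO_T).
\]
This gap is independent of $\mG$, and for an ample class $\beta$ the slopes $\mu_\beta(\mG)$ are bounded above. So the Higgs bundle is stable for the ample class $\alpha+\varepsilon\beta$ when $\varepsilon>0$ is small. A stable Higgs bundle on a smooth projective surface has non-negative discriminant \cite[Theorem 1 and Proposition 3.4]{Sim88}. Thus $\MY(\mF)\ge0$.

\smallskip
\noindent\emph{Case 2: $A=-K_Y$.}
By \cite[Remark 4 and Theorem 9]{DGP24}, the locally split extension of $\mO_Y$ by $\Omega_Y^{[1]}$ with class $c_1(Y)$ is $A$-semistable. Pulling it back reflexively to $\widehat Y$, and then to $T$, gives an $\alpha$-semistable extension of $\mO_T$ by $\mF$. By Bogomolov's theorem \cite[Theorem 7.3.3]{HL10}, a bundle on $T$ with negative discriminant is unstable for every nef and big class. Thus $\MY(\mF)\ge0$.
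\end{proof}

\subsection{Proofs of Theorems~\ref{thm-can} and~\ref{thm-anti}}

\begin{proof}[Proof of Theorem~\ref{thm-can}]
Let $(Y,K_Y)$ be the ample model from Lemma~\ref{lem-model}. Since klt varieties have quotient singularities in codimension two, we get
\[
\hMY(X)\cdot\langle c_1(K_X)^{n-2}\rangle
\underset{\text{(Thm.~\ref{thm-compare})}}{\ge}
\hMY(Y)\cdot K_Y^{n-2}
\underset{\text{(Prop.~\ref{prop-ample})}}{\ge}0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-anti}]
By \cite[Theorems 1.1, 1.2 and Corollary 3.5]{Xu23}, the anticanonical ring of $X$ is finitely generated, and its Proj is a K-semistable klt Fano variety $Y$. For a big divisor with finitely generated section ring, the Proj gives an ample model $(Y,A)$ \cite[Lemma 1.6]{HK00}. Pushing forward the relation in Definition~\ref{defn-model} shows that $A\sim_\Q-K_Y$. We conclude by Theorem~\ref{thm-compare} and Proposition~\ref{prop-ample}.
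\end{proof}

\begin{rem}\label{rem-two}
Under hypothesis (2) of \cite[Theorems 1.1 and 1.2]{IJZ25}, a resolution of $X$ has an (anti)canonical model $Y$ to which Proposition~\ref{prop-ample} applies. If $(Y,\pm K_Y)$ is also an ample model of $\pm K_X$, then Theorem~\ref{thm-compare} proves the inequality for $X$, whether or not $X$ is klt. The transfer of semistability from $Y$ to $X$ by \cite[Theorem 5.1]{IJZ25} requires this condition too. It does not follow from (2), which puts no sign condition on the discrepancies of the resolution.
\end{rem}

\subsection{Proof of Proposition~\ref{prop-counter}}

\begin{proof}[Proof of $(b)$]
The variety $X=\PP(1,1,1,2)$ is the cone over the Veronese surface, and it is smooth in codimension two. For $H=c_1(\mO_X(1))$ we have $H^3=\frac12$, and the Euler sequence gives $c_1(X)=5H$ and $c_2(X)=9H^2$. Hence
\[
\hMY(X)\cdot(-K_X)=(72-75)\cdot\tfrac52<0 .
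\]
Blow up the vertex and a general plane quartic in a hyperplane section $\PP^2$ that avoids the vertex. The result is a general smooth Fano threefold in the Mori--Mukai family 3.9. It is K-polystable by \cite[Main Theorem]{ACC23}.
\end{proof}

\begin{proof}[Proof of $(a)$]
We construct an example of dimension $n=52$.

\smallskip
\noindent\emph{Step 1: a nodal curve on a Burniat surface} (cf.~\cite{Pet77}).
Let $V$ be the blow-up of $\PP^2$ at four general points, with line class $\ell$ and exceptional classes $e,e_1,e_2,e_3$. Let $G$ be the sum of the ten lines of $V$ and of one general member of each of the five pencils of conics. Then $G$ has simple normal crossings, and $G\sim-4K_V$. For $i\in\mathbb Z/3$, let $\Delta_i$ be the sum of the four disjoint components of $G$ with classes
\[
e_{i+2},\qquad \ell-e_i-e_{i+1},\qquad \ell-e_i-e,\qquad \ell-e_i .
\]
We have $\Delta_i\sim-K_V+2(e_{i+2}-e_i)$. Hence $\sum\Delta_i\sim-3K_V$ and $\Delta_i+\Delta_{i+1}\sim2L_i$, where $L_i:=-K_V+e_{i+2}-e_{i+1}$.

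By \cite{Par91}, these data define a smooth $(\mathbb Z/2)^2$-cover $\phi\colon B\to V$ branched along $\sum\Delta_i$, with $\phi_*\mO_B=\mO_V\oplus\bigoplus\mO_V(-L_i)$ and $2K_B\sim-\phi^*K_V$. Thus $K_B$ is ample and $K_B^2=5$. The divisors $K_V+L_i=e_{i+2}-e_{i+1}$ have $h^0=\chi=0$. So $p_g(B)=q(B)=0$, and $c_2(B)=7$ by Noether's formula.

The reduced curve $D:=\phi^{-1}(G)$ is nodal, and $D\sim_\Q5K_B$. The reduced preimage of each component of $G$ is smooth. Its self-intersection is $-1$ for the nine branch lines, $-4$ for the line $e$, and $0$ for the conics. Hence $D$ has $(125+13)/2=69$ nodes. Using Kodaira vanishing for $j\ge1$, we record that
\begin{equation}\label{eq-B}
D^2=125,\qquad 2\ch_2(B)=-9,\qquad H^i(B,jD)=0\quad(i>0,\ j\ge0).
\end{equation}

\smallskip
\noindent\emph{Step 2: construction of $X$.}
Fix a projective manifold $M$ of dimension $50$ with $K_M$ very ample, and a smooth divisor $\Gamma\in|K_M|$. Let $N\ge2$ and $H:=N\Gamma$. We omit pullbacks from the notation. Let $\PP\to B\times M$ be the bundle of rank one quotients of $\mO(D)\oplus\mO(H)$, with tautological class $\xi$ and homogeneous coordinates $v\in H^0(\xi-D)$ and $u\in H^0(\xi-H)$. If $s$ and $z$ are equations of $D$ and $\Gamma$, put
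\[
X':=\{vs=uz^N\}\in|\xi|.
\]
This hypersurface is birational to $B\times M$. In local analytic coordinates, $s$ is $1$, $x$ or $xy$. So $X'$ is normal with toric singularities, which are rational. The divisor $E:=\operatorname{div}(v|_{X'})\sim\xi-D$ has support $B\times\Gamma$. Away from $E$, the singular locus of $X'$ is the $\PP^1$-bundle $\Sigma$ over $\operatorname{Sing}(D)\times\Gamma$. At a general point of each component of $\Sigma$, the transversal singularity is $xy=z^N$.

By adjunction, $K_{X'}\sim K_B+\Gamma+H-E$. Therefore
\[
P:=K_{X'}+\tfrac65E\ \sim_\Q\ \tfrac15\xi+H+\Gamma .
\]
From $\xi\sim\operatorname{div}(v)+D\sim\operatorname{div}(u)+H$ we see that $P$ is semiample, and that the curves of $P$-degree zero are exactly those in the surfaces $B\times\{c\}\subset E$, $c\in\Gamma$. So $P$ defines a birational morphism $\pi\colon X'\to X$ onto a normal projective variety, which contracts $E$ to a set of codimension three and is an isomorphism elsewhere. It follows that $K_X$ is $\Q$-Cartier and ample with $\pi^*K_X=P$, and that $X$ has quotient singularities in codimension two. Its resolutions are birational to $B\times M$, hence of general type.

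To see that $X$ has rational singularities, let $M_0$ be the complement of any member of $|\Gamma|$, and let $\PP_0$ be the part of $\{u\ne0\}$ over $M_0$. For $i>0$, \eqref{eq-B} gives
\[
H^i(\PP_0,\mO)=\bigoplus_{j\ge0}H^i(B,jD)\otimes H^0(M_0,\mO)=0 .
\]
Since $X'\cap\PP_0$ is cut out in $\PP_0$ by one function, also $H^i(X'\cap\PP_0,\mO)=0$ for $i>0$. The complement of $X'\cap\PP_0$ in $X'$ is the support of an effective divisor $\Q$-linearly equivalent to $P$. So $X'\cap\PP_0$ is the preimage of an affine open subset of $X$. These subsets cover $\pi(E)$, and hence $R^i\pi_*\mO_{X'}=0$ for $i>0$. Thus the singularities of $X$ are rational, like those of $X'$.

\smallskip
\noindent\emph{Step 3: the Chern numbers.}
A general complete intersection surface $S\subset X$ avoids $\pi(E)$. We may thus compute on $X'$, using that $\xi=D$ and $K_{X'}=\frac15D+H+\Gamma$ on $S$. By the conormal and Euler sequences, on $S$ we have
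\begin{align*}
2\ch_2(\Omega^1_{X'})&=2\ch_2(B)+2\ch_2(M)+(\xi-D)^2+(\xi-H)^2-\xi^2\\
&=2\ch_2(B)+2\ch_2(M)+H^2-2DH .
\end{align*}
Transversally to $\Sigma$, the orbifold chart is $(x,y,z)=(a^N,b^N,ab)$, of degree $N$. On it, the conormal sequence pulls back to a resolution of the submodule of $\Omega^1_{\mathbb C^2}$ generated by $a^{N-1}da$, $b^{N-1}db$ and $d(ab)$. The quotient by this submodule has Hilbert series $(2-t-2t^{N-1}+t^{2N-1})/(1-t)^2$, hence length $N^2-1$. Therefore, on $S$,
\[
2\widehat{\ch}_2(X)=2\ch_2(\Omega^1_{X'})+2\left(N-\tfrac1N\right)\Sigma .
\]

We now let $N\to\infty$ and keep only the terms of order $N^{50}$. We may then discard $\ch_2(M)$ and $\Gamma=H/N$; we write $\approx$ for the resulting equalities. Put $\lambda:=(6/5)^{50}$. The pushforward of $\xi^j|_{X'}$ to $B\times M$ is $\sum_{i=0}^jD^iH^{j-i}$. Expanding $(H+\xi/5)^{50}$, we find that the pushforward of $P^{50}$ is
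\[
\approx\lambda H^{50}+(\lambda-1)H^{49}D+(\lambda-11)H^{48}D^2 .
\]
On each of the $69$ components of $\Sigma$, the class $\xi^j$ with $j\ge1$ pushes forward to $H^{j-1}|_\Gamma$. So $N\Sigma\cdot P^{50}\approx69(\lambda-1)H^{50}$. With $H^{50}$ computed on $M$, \eqref{eq-B} now gives
\begin{align*}
\frac{K_X^{52}}{H^{50}}&\longrightarrow5\lambda+50(\lambda-1)+125(\lambda-11)=180\lambda-1425,\\
\frac{2\widehat{\ch}_2(X)\cdot K_X^{50}}{H^{50}}&\longrightarrow-9\lambda+125(\lambda-11)-250(\lambda-1)+138(\lambda-1)\\
&\qquad=4\lambda-1263 .
\end{align*}
Since $\hMY(X)=\widehat c_1(X)^2-53\cdot2\widehat{\ch}_2(X)$, we conclude that
\[
\frac{\hMY(X)\cdot K_X^{50}}{H^{50}}\longrightarrow65514-32\lambda .
\]
This limit is negative, because $(6/5)^{10}>6$ gives $\lambda>7776$. So $X$ violates the inequality for $N\gg0$.
\end{proof}

\begin{rem}
Step 3 uses the usual orbifold Chern classes. Read literally, \cite[Subsection 4.2]{IJZ25} pulls $\Omega_X^{[1]}$ back to the charts modulo torsion, without taking the reflexive hull. In our example this replaces $\Omega^1_{\mathbb C^2}$ by $(b,a^{N-1})\,da\oplus(a,b^{N-1})\,db$. Both ideals have multiplicity $N-1$, and the chart has degree $N$. Making the ideals principal therefore changes the Chern numbers by $O(\Sigma\cdot P^{50})=O(N^{49})$, and the limit is the same under this reading.
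\end{rem}

\end{document}
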